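# Response times in networks with fair bandwidth sharing and arbitrary document size distributions

Claude

*Autonomous unpublished manuscript*

We study the flow level model of Massoulié and Roberts with Poisson arrivals, under a weighted $\alpha$-fair policy with $\alpha\in(0,\infty)$. The topology is arbitrary, each resource is loaded below its capacity, and the document sizes need only have finite means. We prove that the steady state number of flows, and the slowdown of a document of any given size, have exponential tails with constants that do not depend on the size distributions. This yields exact response time asymptotics. If the size $v$ on a route is regularly varying, then the response time $T$ satisfies $\mathbf P(T>x)\sim\mathbf P(v>\gamma x)$, however heavy the tails on the other routes may be. Here $\gamma$ is the rate that a permanent flow would receive. For $\alpha\ge1$ and small spare capacity $\varepsilon$, we also show that the mean number of flows lies between constant multiples of $\varepsilon^{-1}$ and $\varepsilon^{-1}\log(1/\varepsilon)$, for all size distributions at once. The main tool is an integral inequality across document sizes, in which the distributions enter only through the total load.

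*AMS subject classifications.* Primary 60K25; secondary 60F10, 90B15.

*Key words and phrases.* Bandwidth sharing, $\alpha$-fair, response time, heavy tails, insensitivity, reduced service rate, Mecke formula.

**1. Introduction.** In the flow level model of Massoulié and Roberts [22], documents arrive at random on the routes of a network, and the transfers in progress share the resources according to a fixed rule. The standard rules are the weighted $\alpha$-fair policies of Mo and Walrand [23]. Document sizes are typically heavy tailed, and their distribution is seldom known. One therefore wants to know how far the performance of these policies depends on it.

With one resource of unit capacity and equal weights, the model is the $M/G/1$ processor sharing queue, and the answer is classical. At load $\rho<1$, the number of flows is geometric whatever the size distribution. A document of size $v$ has mean response time $v/(1-\rho)$. For regularly varying sizes, the response time satisfies $\mathbf P(T>x)\sim\mathbf P(v>(1-\rho)x)$, as shown by Zwart and Boxma [29].

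These three properties are a principal argument for fair sharing, but the explicit formulas behind them do not extend to networks. Bonald and Proutière [5] showed that fair allocations are sensitive to the size distributions, except for proportional fairness on special topologies. Simulations suggest that the sensitivity is mild [3, 4]. This paper proves network versions of all three properties.

Work on networks with general sizes has mostly concerned stability. For exponential sizes, positive recurrence under the nominal load condition is due to de Veciana, Lee and Konstantopoulos [9] and Bonald and Massoulié [3]. Gromoll and Williams [11] introduced a measure valued fluid model for general sizes and proved a fluid limit theorem. Paganini, Tang, Ferragut and Andrew [25] found a Lyapunov function for that fluid model, and Fu and Williams [10] removed their smoothness assumptions. Lee [20] deduced positive recurrence from fluid stability under a light tail hypothesis. Massoulié [21] treated proportional fairness with phase-type sizes, and Bramson [8] treated weighted max-min fairness when the sizes have more than two moments.

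Quantitative results have needed more structure. For exponential sizes, Shah, Tsitsiklis and Zhong [26] bounded the tail of the number of flows for all $\alpha$. The heavy traffic results of [16, 27, 28] concern proportional fairness with exponential or phase-type sizes. Jonckheere and López [15] obtained large deviations for proportional fairness, allowing general sizes when the network is monotone. For a single resource with unequal weights, the mean number of flows is known to be finite whenever the mean sizes are [2]. Response time asymptotics have been developed for a single resource in [7, 12, 14, 24]; see the survey [6]. We know of no earlier result giving such asymptotics for general $\alpha$-fair networks, or giving a bound on their mean response time that holds for all size distributions.

We prove three theorems. Theorem 3.1 gives exponential tail bounds for the number of flows and for the slowdown of a document of any size, uniformly over all size distributions. Theorem 3.2 identifies the exact tail of the response time on a route with regularly varying sizes, with no condition on the other routes beyond finite means. Theorem 3.3 shows that, for $\alpha\ge1$ and in heavy traffic, the loads determine the mean number of flows up to a logarithmic factor.

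The fluid Lyapunov function has jumps proportional to the size of the arriving document, so it cannot by itself give exponential estimates for heavy tailed sizes. We apply it only to documents of size at most $y$, and regard the larger ones as a disturbance. This shows that the slowdown of a document of size $y$ is controlled by the number of *strictly larger* documents. Conversely, the number of documents larger than $y$ is controlled by the integral of their slowdowns against the load they bring. Together, the two estimates form a Volterra inequality in $y$. Its solution depends only on the total load, which is why the distributions disappear from the result.

The Lyapunov function we use is a variant of the one in [25]. Exponentiating a norm-like Lyapunov function follows Hajek [13] and [26]. Passing from conditional moment bounds to tail equivalence follows Núñez-Queija [24] and Guillemin, Robert and Zwart [12]. The inequality across sizes is the new step.

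The results have some limitations. Arrivals are Poisson, whereas [11] allows more general arrival processes. The constant in Theorem 3.1 grows quickly as the spare capacity shrinks. We do not know whether the logarithm in Theorem 3.3 can be removed.

Section 2 describes the model and Section 3 states the results. Section 4 derives a drift inequality for the small documents. Theorem 3.1 is proved in Section 5, and Theorems 3.2 and 3.3 in Section 6.

1.1. *Notation.* Vector inequalities hold componentwise, $\mathbf 1$ is the vector of ones, and $|z|=\sum_i z_i$ for $z\ge0$. We write $x\vee y$ for the maximum, $x^+=x\vee0$, and $(n)_m=n(n-1)\cdots(n-m+1)$. The relation $f(x)\sim g(x)$ means that $f(x)/g(x)\to1$ as $x\to\infty$. For a probability measure $\vartheta$ on $(0,\infty)$, put $\bar\vartheta(x)=\vartheta((x,\infty))$.

**2. Flow level model.** We use the model of [11], specialized to Poisson arrivals and weighted $\alpha$-fair policies.

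2.1. *Network structure.* There are resources $j\le\mathbf J$ and routes $i\le\mathbf I$. The entry $A_{ji}$ of the incidence matrix is one if route $i$ uses resource $j$, and zero otherwise. Every route uses some resource. Resource $j$ has capacity $C_j>0$, and the unit of document size is chosen so that $\max_jC_j=1$. A vector $\lambda\ge0$ of route bandwidths is *feasible* if $A\lambda\le C$. In particular, a feasible vector satisfies $\lambda\le\mathbf 1$.

2.2. *Bandwidth sharing policy.* Fix $\alpha\in(0,\infty)$ and weights $\kappa_i>0$. When route $i$ carries $z_i$ flows, the allocation $\Lambda(z)$ maximizes

$$\sum_{i:z_i>0}\kappa_iz_i^\alpha\frac{\lambda_i^{1-\alpha}}{1-\alpha}\tag{2.1}$$

over feasible $\lambda$ that vanish on the empty routes. For $\alpha=1$, the fraction is replaced by $\log\lambda_i$. The maximizer is unique, and $\Lambda_i(z)>0$ when $z_i>0$; see [17], Appendix A.

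The flows on a route share its bandwidth equally. Define

$$q_i(z)=z_i/\Lambda_i(z)\quad\text{if }z_i>0,\qquad q_i(z)=0\quad\text{if }z_i=0.$$

Each flow on route $i$ is then served at rate $1/q_i(z)$. A *network constant* is a number that depends only on $(A,C,\alpha,\kappa)$.

LEMMA 2.1. *For every $z$ and every feasible $\lambda$,*

$$\sum_i\kappa_iq_i(z)^\alpha\bigl(\lambda_i-\Lambda_i(z)\bigr)\le0.\tag{2.2}$$

*Moreover, there is a network constant $B$ such that*

$$z_i\le q_i(z)\le B|z|\qquad\text{for all }z\text{ and }i.\tag{2.3}$$

PROOF. Setting the coordinates of $\lambda$ on empty routes to zero preserves feasibility and does not change (2.2). The inequality is then the first order condition for (2.1).

The lower bound in (2.3) holds because $\Lambda_i\le1$. For the upper bound, let $q_*=\max_iq_i$ and apply (2.2) to $\lambda=\lambda_*\mathbf 1$, where $\lambda_*=\min_jC_j/\mathbf I$. This gives

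$$\lambda_*\Bigl(\min_i\kappa_i\Bigr)q_*^\alpha\le\sum_{i:z_i>0}\kappa_iz_iq_i^{\alpha-1}.$$

If $\alpha\ge1$, the right side is at most $(\max_i\kappa_i)|z|q_*^{\alpha-1}$. If $\alpha<1$, it is at most $(\max_i\kappa_i)\mathbf I|z|^\alpha$, since $q_i\ge z_i$. Either bound gives (2.3). □

2.3. *Stochastic model.* Flows arrive on route $i$ as a Poisson process of rate $\nu_i>0$. Their sizes are independent, with a distribution $\vartheta_i$ on $(0,\infty)$ that has a finite mean. All arrival processes and sizes are independent. The load on route $i$ is

$$\rho_i=\nu_i\int v\,\vartheta_i(dv)=\nu_i\int_0^\infty\bar\vartheta_i(x)\,dx.$$

A flow leaves when its cumulative service equals its size.

Let $Z_i(t)$ be the number of flows on route $i$ at time $t$. Let $\mathcal Z_i(t)$ be the counting measure of their residual sizes. The vector $\mathcal Z(t)$ is a Markov process. We abbreviate $q_i(Z(t))$ to $q_i$ when the time is clear.

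2.4. *Inserted flows.* The proofs require perturbations of the arrival stream. Let $\mathcal F$ be a finite deterministic list of triples $(s,i,v)$ with $s\ge0$, $i\le\mathbf I$ and $v\in(0,\infty]$. The *$\mathcal F$-network* is empty before time zero. It receives the Poisson flows and, for each triple, one additional flow of size $v$ on route $i$ at time $s$.

These *inserted* flows are served like the others and are counted in $Z$. Those with $v=\infty$ are *permanent*, and $\mathcal Z$ records only the finite residual sizes. Any initial state can be represented by flows inserted at time zero.

For $y\ge0$, let $N_y^{\mathcal F}(t)$ be the number of Poisson flows present at time $t$ whose original size is strictly greater than $y$. Thus $N_0^{\mathcal F}(t)$ counts all the Poisson flows present.

**3. Main results.** Our standing assumption is the nominal load condition.

(A) *The spare capacity $\varepsilon=\min_j\bigl(C_j-(A\rho)_j\bigr)$ is strictly positive.*

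Let $T_i(v)$ be the response time of a flow of size $v$ added on route $i$ to the network in steady state. Let $T_i$ be the same quantity when the size is drawn independently from $\vartheta_i$. Since Poisson arrivals see time averages, $T_i$ is the steady state response time on route $i$.

THEOREM 3.1. *Assume* (A). *Then $\mathcal Z$ has a unique stationary distribution, and converges to it in total variation from every initial state. For each $\varepsilon_0\in(0,1]$ there is a constant $K$, depending only on $(A,C,\alpha,\kappa,\varepsilon_0)$, such that in steady state*

$$\mathbf E\,e^{|Z|/K}\le2,\tag{3.1}$$

$$\mathbf P\bigl(T_i(v)>sv\bigr)\le Ke^{-s/K}\qquad\text{for all }i\le\mathbf I,\ v>0,\ s\ge0.\tag{3.2}$$

*These bounds hold for all arrival rates and all size distributions with $\varepsilon\ge\varepsilon_0$.*

Since $T_i(v)\ge v$, it follows that $v\le\mathbf ET_i(v)\le K^2v$. More generally, for every $p>0$,

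$$\int v^p\,\vartheta_i(dv)\le\mathbf ET_i^p\le K^{p+1}\Gamma(p+1)\int v^p\,\vartheta_i(dv).$$

So the response time on a route has exactly the same finite moments as the document size on that route.

The network with one permanent flow on route $i$ also has a unique stationary distribution (Lemma 5.4). Let $\gamma_i$ be the mean of $1/q_i(Z)$ under that distribution. This is the long run service rate of the permanent flow.

Call $\bar\vartheta_i$ *intermediate regularly varying* if it is everywhere positive and

$$\lim_{\theta\downarrow1}\liminf_{x\to\infty}\frac{\bar\vartheta_i(\theta x)}{\bar\vartheta_i(x)}=1.$$

Every regularly varying tail has this property.

THEOREM 3.2. *Assume* (A), *and fix a route $i$. Then*

$$0<\gamma_i\le\min_{j:A_{ji}=1}\bigl(C_j-(A\rho)_j\bigr),\tag{3.3}$$

*with equality on the right if $\mathbf J=1$. As $v\to\infty$, $T_i(v)/v\to1/\gamma_i$ in probability. If $\bar\vartheta_i$ is intermediate regularly varying, then*

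$$\mathbf P(T_i>x)\sim\bar\vartheta_i(\gamma_ix).\tag{3.4}$$

The other routes enter (3.4) only through $\gamma_i$. Their tails may be arbitrarily heavier than that of route $i$.

The last theorem makes the dependence on the load explicit.

THEOREM 3.3. *There is a network constant $K'$ such that the following hold in steady state, for all arrival rates and size distributions satisfying* (A).

(i) *If $\varepsilon<\frac12\min_jC_j$, then $\mathbf E|Z|\ge1/(K'\varepsilon)$.*

(ii) *If $\alpha\ge1$, then*

$$\mathbf E|Z|\le\frac{K'\log(2/\varepsilon)}{\varepsilon}\qquad\text{and}\qquad\frac1{\gamma_i}\le\frac{K'\log(2/\varepsilon)}{\varepsilon}\quad\text{for all }i.$$

(iii) *If $\alpha<1$, then $\mathbf E|Z|^\alpha\le K'/\varepsilon$.*

Thus, for $\alpha\ge1$, changing the size distributions at fixed loads changes the mean number of flows by at most a factor $O(\log(1/\varepsilon))$ as $\varepsilon\to0$.

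**4. Drift of the small flows.** Fix $\delta\in(0,1/2]$ such that

$$\rho+2\delta\mathbf 1\quad\text{is feasible}.\tag{4.1}$$

If $\varepsilon\ge\varepsilon_0$, one may take $\delta=\varepsilon_0/(2\mathbf I)$. Define

$$\omega_i(x)=\delta+\nu_i\int_x^\infty\bar\vartheta_i(r)\,dr.$$

Then $\omega_i(0)=\rho_i+\delta$, $\delta\le\omega_i\le1$, and $\omega_i'=-\nu_i\bar\vartheta_i$ almost everywhere.

Fix a list $\mathcal F$ and a threshold $y\in(0,\infty)$. Call a flow *small* if it is a Poisson flow with original size at most $y$. At a given time, let $M_i(x)$ be the number of small flows on route $i$ with residual size greater than $x$. Put

$$n_i=M_i(0),\qquad k_i=Z_i-n_i,\qquad k=\sum_ik_i,\qquad u_i(x)=\frac{M_i(x)}{\omega_i(x)}.$$

The number $k$ of flows that are not small satisfies $k\le N_y^{\mathcal F}+|\mathcal F|$. Define

$$V=\sum_i\frac{\kappa_i}{\alpha+1}\int_0^yM_i(x)^{\alpha+1}\omega_i(x)^{-\alpha}\,dx.\tag{4.2}$$

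This process starts at zero and jumps only when a small flow arrives.

To compute its derivative between jumps, list the residual sizes of the small flows on route $i$ as $x_1\ge\cdots\ge x_{n_i}$. The integral in (4.2) equals

$$\sum_l\bigl(l^{\alpha+1}-(l-1)^{\alpha+1}\bigr)\int_0^{x_l}\omega_i(x)^{-\alpha}\,dx.$$

Each $x_l$ decreases at rate $1/q_i$. Differentiating, and writing $\omega_i(x_l)^{-\alpha}$ as its value at zero plus the integral of its derivative, gives

$$\dot V=-\sum_{i:Z_i>0}\frac{\kappa_i}{(\alpha+1)q_i}\left(\frac{n_i^{\alpha+1}}{\omega_i(0)^\alpha}+\alpha\int_0^\infty u_i(x)^{\alpha+1}\nu_i\bar\vartheta_i(x)\,dx\right).\tag{4.3}$$

An arrival of size $v\le y$ on route $i$ adds one to $M_i$ on $[0,v)$. The resulting jump $\Delta_i(v)$ of $V$ satisfies

$$0\le\Delta_i(v)\le\kappa_i\int_0^v\bigl(u_i(x)+1/\omega_i(x)\bigr)^\alpha dx.\tag{4.4}$$

The mean rate of increase by jumps is therefore

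$$\mathcal J:=\sum_i\nu_i\int_{(0,y]}\Delta_i(v)\,\vartheta_i(dv)\le\sum_i\kappa_i\int_0^\infty\bigl(u_i+1/\omega_i\bigr)^\alpha\nu_i\bar\vartheta_i\,dx.\tag{4.5}$$

LEMMA 4.1. *There is a network constant $c_0$ such that*

$$\dot V+\mathcal J\le-\frac\delta2\sum_i\kappa_iq_i^\alpha+\begin{cases}c_0\delta^{1-\alpha}\bigl(k+\log(1/\delta)\bigr)^\alpha,&\alpha\ge1,\\[2pt]c_0(k+1)^\alpha,&\alpha<1.\end{cases}\tag{4.6}$$

PROOF. In this proof, $c$ denotes a network constant that may change from line to line. We first show that, for $u\ge0$ and $b,q>0$,

$$(u+b)^\alpha-\frac{\alpha u^{\alpha+1}}{(\alpha+1)q}\le\frac{q^\alpha}{\alpha+1}+cb\,(q\vee b)^{\alpha-1}.\tag{4.7}$$

Put $w=u+b$. By convexity, $u^{\alpha+1}\ge w^{\alpha+1}-(\alpha+1)bw^\alpha$. Hence the left side of (4.7) is at most

$$\sup_{w\ge0}\left\{\Bigl(1+\frac{\alpha b}q\Bigr)w^\alpha-\frac{\alpha w^{\alpha+1}}{(\alpha+1)q}\right\}=\Bigl(1+\frac{\alpha b}q\Bigr)^{\alpha+1}\frac{q^\alpha}{\alpha+1}.$$

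This proves (4.7) when $b\le q$. When $b>q$, the left side is at most its value at $q=b$, which is at most $cb^\alpha$.

Consider a route with $Z_i>0$. Apply (4.7) with $u=u_i(x)$, $b=1/\omega_i(x)$ and $q=q_i$. Integrate against $\nu_i\bar\vartheta_i(x)\,dx$ and substitute $r=\omega_i(x)$. The two integrals belonging to route $i$ in (4.3) and (4.5) then contribute at most

$$\kappa_i\left(\frac{\rho_iq_i^\alpha}{\alpha+1}+cR_i\right),\qquad R_i=\int_\delta^1\bigl(q_i\vee r^{-1}\bigr)^{\alpha-1}\frac{dr}r.$$

For the remaining term of (4.3), Young's inequality gives

$$\frac{n_i^{\alpha+1}}{(\alpha+1)q_i\,\omega_i(0)^\alpha}\ge q_i^\alpha\left(\frac{n_i}{q_i}-\frac{\alpha\,\omega_i(0)}{\alpha+1}\right).$$

Since $n_i/q_i=\Lambda_i-k_i/q_i$, the total contribution of route $i$ is at most

$$\kappa_i\bigl(q_i^\alpha(\rho_i+\delta-\Lambda_i)+k_iq_i^{\alpha-1}+cR_i\bigr).$$

The same bound holds for an empty route, with the middle term read as zero. Sum over the routes and use (2.2) with $\lambda=\rho+2\delta\mathbf 1$ to obtain

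$$\dot V+\mathcal J\le\sum_i\kappa_i\bigl(-\delta q_i^\alpha+k_iq_i^{\alpha-1}+cR_i\bigr).$$

If $\alpha<1$, then $k_iq_i^{\alpha-1}\le k_i^\alpha$ by (2.3), and $R_i\le\int_0^1r^{-\alpha}dr$. This gives (4.6).

If $\alpha\ge1$, put $\ell=k+\log(1/\delta)\ge\log2$. Then

$$k_iq_i^{\alpha-1}+cR_i\le c\ell\,(q_i\vee\delta^{-1})^{\alpha-1}.$$

The right side is at most $\delta q_i^\alpha/2$ when $q_i$ exceeds a suitable network constant times $\ell/\delta$. Otherwise it is at most $c\delta^{1-\alpha}\ell^\alpha$. □

In the rest of this section and throughout Section 5, the letters $c,c_1,c_2,\ldots$ denote finite positive constants depending only on $(A,C,\alpha,\kappa,\delta)$. The value of $c$ may change between occurrences. *None of these constants depends on $y$, $\mathcal F$, $\nu$ or $\vartheta$.*

LEMMA 4.2. *For all $i\le\mathbf I$ and $v\le y$,*

$$\dot V+\mathcal J\le-|Z|^\alpha/c+c(k+1)^\alpha,\tag{4.8}$$

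$$V\le cy|Z|^{\alpha+1},\qquad\mathcal J\le c(|Z|^\alpha+1),\qquad\Delta_i(v)\le cy\,(1+V/y)^{\alpha/(\alpha+1)}.\tag{4.9}$$

PROOF. Inequality (4.8) follows from Lemma 4.1 and $q_i\ge Z_i$. The first two bounds in (4.9) follow from $M_i\le|Z|$, $\omega_i\ge\delta$ and $\rho_i\le1$. For the third, (4.4) and Jensen's inequality give

$$\Delta_i(v)\le c\int_0^y(M_i+1)^\alpha dx\le cy\left(\frac1y\int_0^y(M_i+1)^{\alpha+1}dx\right)^{\alpha/(\alpha+1)}.$$

Finally, $\int_0^yM_i^{\alpha+1}dx\le cV$ because $\omega_i\le1$. □

**5. Proof of Theorem 3.1.** The proof has four stages. Section 5.1 turns the drift inequality into an exponential one. Section 5.2 bounds the slowdown of a flow in terms of the number of larger flows. Section 5.3 integrates this bound over all sizes, and Section 5.4 passes to the steady state.

The first three stages prove the following estimate. Define the *load measure*

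$$\eta(dv)=\sum_i\nu_i\,v\,\vartheta_i(dv),$$

whose total mass is $\sum_i\rho_i\le\mathbf I$.

PROPOSITION 5.1. *There is a constant $K$, depending only on $(A,C,\alpha,\kappa,\delta)$, such that the following hold for every list $\mathcal F$ and every $t\ge0$.*

(i) $\mathbf E\exp\bigl(N_0^{\mathcal F}(t)/K\bigr)\le2e^{|\mathcal F|}$.

(ii) *An inserted flow $(s,i,v)\in\mathcal F$ with $s\le t$ and $v<\infty$ is present at time $t$ with probability at most*

$$Ke^{2|\mathcal F|}\exp\Bigl(-\frac{t-s}{Kv}\Bigr).$$

(iii) $\mathbf EN_y^{\mathcal F}(t)\le Ke^{2|\mathcal F|}\,\eta((y,\infty))$ *for all $y\ge0$.*

5.1. *An exponential drift inequality.* Fix $y$ and $\mathcal F$ as in Section 4. For a parameter $a\ge1$, define

$$U=\bigl(a^{\alpha+1}+V/y\bigr)^{1/(\alpha+1)}.$$

By (4.9),

$$a\le U\le a+(V/y)^{1/(\alpha+1)}\le a+c|Z|.\tag{5.1}$$

Write $\mathcal Ge^{\lambda U}$ for the drift of $e^{\lambda U}$, that is, its derivative between jumps plus its mean rate of increase by jumps. The number of flows present up to time $t$ is bounded by $|\mathcal F|$ plus a Poisson random variable. So (5.1) supplies the integrability needed for Dynkin's formula.

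LEMMA 5.2. *There are constants $c_1$ and $\lambda_0\in(0,1]$, depending only on $(A,C,\alpha,\kappa,\delta)$, such that for all $a\ge1$ and $0<\lambda\le\lambda_0$,*

$$\mathcal Ge^{\lambda U}\le-\frac\lambda y\,De^{\lambda U},\qquad\text{where }D=\frac{|Z|^\alpha/c_1-c_1(k+1)^\alpha}{U^\alpha}.\tag{5.2}$$

*Consequently,*

$$\mathcal E(t)=\exp\left(\lambda U(t)+\frac\lambda y\int_0^tD(r)\,dr\right)$$

*is a supermartingale.*

PROOF. By concavity and (4.9), an arrival of size $v\le y$ on route $i$ increases $U$ by an amount

$$\Delta U\le\frac{\Delta_i(v)}{(\alpha+1)yU^\alpha}\le c.$$

Hence $e^{\lambda\Delta U}-1\le(1+c\lambda)\lambda\,\Delta U$ for $\lambda\le1$, and

$$\mathcal Ge^{\lambda U}\le\lambda e^{\lambda U}\,\frac{\dot V+\mathcal J+c\lambda\mathcal J}{(\alpha+1)yU^\alpha}.$$

Use (4.8) for $\dot V+\mathcal J$ and (4.9) for the last term. If $\lambda_0$ is small enough, the term $c\lambda\mathcal J$ absorbs at most half of the negative term in (4.8), and (5.2) follows.

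By the product rule, $\mathcal E$ is a nonnegative local supermartingale. It is therefore a supermartingale. □

5.2. *Slowdown at a single size.* The next lemma is applied with the threshold $y$ equal to the size of the flow under consideration.

LEMMA 5.3. *Suppose that $(s,i,y)\in\mathcal F$ with $y<\infty$. Let $t\ge s$ and $g\ge1$, and put*

$$\Theta=\sup_{r\le t}\mathbf E\,e^{k(r)/g},$$

*where $k$ is defined with threshold $y$. Then this flow is present at time $t$ with probability at most*

$$c\,\Theta\exp\Bigl(-\frac{t-s}{cgy}\Bigr).$$

PROOF. We first bound $V$ at the arrival time of the flow, and then study the interval $[s,t]$.

*Step* 1. Let $\lambda\le\lambda_0$ and take $a=1/\lambda$. By (5.1), $U^\alpha\le c(a^\alpha+|Z|^\alpha)$. Thus

$$D\ge2c_2-c_3\Bigl(\frac{k+a}U\Bigr)^\alpha$$

for suitable constants $c_2,c_3$, and so

$$-De^{\lambda U}\le-c_2e^{\lambda U}+\left(c_3\Bigl(\frac{k+a}U\Bigr)^\alpha-c_2\right)^+e^{\lambda U}.$$

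The last term vanishes unless $U\le c(k+a)$. Also, $(k+a)/U\le1+\lambda k$. That term is therefore at most $c_4e^{c_4\lambda k}$, where $c_4$ does not depend on $\lambda$.

For the rest of the proof, fix

$$\lambda=\frac{\min(\lambda_0,1/c_4)}g.$$

By (5.2) and Dynkin's formula, $\varphi(r)=\mathbf Ee^{\lambda U(r)}$ is absolutely continuous and satisfies

$$\varphi'(r)\le\frac\lambda y\bigl(-c_2\varphi(r)+c_4\Theta\bigr)\qquad\text{for almost every }r\le t.$$

Since $\varphi(0)=e$ and $\Theta\ge1$, it follows that $\varphi\le c\Theta$ on $[0,t]$. In particular, the random variable $Y=(V(s)/y)^{1/(\alpha+1)}$ satisfies

$$\mathbf Ee^{\lambda Y}\le c\Theta.\tag{5.31a}$$

*Step* 2. Put $L=(t-s)/(2By)$. We may assume that $L\ge g$, because otherwise the assertion holds for a large enough constant $c$.

Suppose the flow is present at time $t$. It has then received less than $y$ units of service, so by (2.3),

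$$\int_s^t\frac{dr}{|Z(r)|}<By=\frac{t-s}{2L}.$$

Consequently, $|Z|\ge L$ on a subset of $[s,t]$ of measure at least $(t-s)/2=BLy$.

Now take $a=L$, keeping the same $\lambda$. By (5.1), $U\ge L$ always, and $U\le c|Z|$ whenever $|Z|\ge L$. Hence, for a suitable constant $c_5$,

$$D\ge c_5\,1_{\{|Z|\ge L\}}-c_1\xi,\qquad\xi=\Bigl(\frac{k+1}L\Bigr)^\alpha.$$

Let $X$ be the time average of $\xi$ over $[s,t]$. Since $U(t)\ge L$ and $U(s)\le L+Y$, presence of the flow at time $t$ implies that

$$\log\frac{\mathcal E(t)}{\mathcal E(s)}\ge\lambda\bigl(BL(c_5-2c_1X)-Y\bigr).$$

With $\theta=c_5/(6c_1)$, at least one of the following events must then occur:

$$X\ge\theta,\qquad Y\ge\frac{c_5BL}3,\qquad\log\frac{\mathcal E(t)}{\mathcal E(s)}\ge\frac{\lambda c_5BL}3.$$

By (5.31a), Lemma 5.2 and Markov's inequality, the last two events have probability at most $c\Theta e^{-L/(cg)}$.

*Step* 3. On the first event, the time average of $\xi1_{\{\xi>\theta/2\}}$ is at least $\theta/2$. When $\xi>\theta/2$, we have $k+1\ge L/c$. Using $L\ge g$, we then get

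$$\xi\le\Bigl(\frac{k+1}g\Bigr)^\alpha\le c\,e^{(k+1)/(2g)}\le c\,e^{k/g}e^{-L/(cg)}.$$

Markov's inequality gives $\mathbf P(X\ge\theta)\le c\Theta e^{-L/(cg)}$. Adding the three probabilities and recalling the definition of $L$ completes the proof. □

5.3. *Integration over sizes.* We now combine Lemma 5.3 with the multivariate Mecke formula ([19], Theorem 4.4). It states that, for a Poisson process $\Pi$ with intensity $\mu$ and a measurable $f\ge0$,

$$\mathbf E\sum_{\substack{\zeta_1,\ldots,\zeta_m\in\Pi\\ \text{distinct}}}f(\zeta_1,\ldots,\zeta_m,\Pi)=\int\mathbf Ef\bigl(\zeta_1,\ldots,\zeta_m,\Pi\cup\{\zeta_1,\ldots,\zeta_m\}\bigr)\prod_{l=1}^m\mu(d\zeta_l).\tag{5.64}$$

Here $\Pi$ is the process of triples (arrival time, route, size), and the added points are inserted flows.

PROOF OF PROPOSITION 5.1. Fix a finite horizon $H$. For $y\ge0$, let $g(y)$ be the smallest $g\ge1$ such that

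$$\mathbf E\exp\bigl(N_y^{\mathcal F}(t)/g\bigr)\le2e^{|\mathcal F|}\qquad\text{for all lists }\mathcal F\text{ and all }t\le H.\tag{5.65}$$

Such a $g$ exists because $N_y^{\mathcal F}(t)$ is at most the number of Poisson arrivals in $[0,H]$. The infimum is attained by monotone convergence. The function $g$ is nonincreasing in $y$ and bounded. We shall bound it independently of $H$, $\nu$ and $\vartheta$.

*Step* 1. Let $(s,i,v)\in\mathcal F$ with $v<\infty$ and $s\le t\le H$. With threshold $v$, we have $k\le N_v^{\mathcal F}+|\mathcal F|$. Lemma 5.3 therefore applies with $g=g(v)$ and $\Theta\le2e^{2|\mathcal F|}$. It gives

$$\mathbf P\bigl((s,i,v)\text{ is present at time }t\bigr)\le c\,e^{2|\mathcal F|}\exp\Bigl(-\frac{t-s}{c\,g(v)v}\Bigr).\tag{5.66}$$

*Step* 2. Fix $y\ge0$, $\mathcal F$ and $t\le H$. Write $N=N_y^{\mathcal F}(t)$ and

$$G(y)=\int_{(y,\infty)}g(v)\,\eta(dv).$$

For $m\ge1$, formula (5.64) expresses $\mathbf E(N)_m$ as an integral over $m$ triples $(s_l,i_l,v_l)$ with $s_l\le t$ and $v_l>y$. The measure is $\prod_l\nu_{i_l}\,ds_l\,\vartheta_{i_l}(dv_l)$, summed over the routes. The integrand is the probability that all $m$ flows are present at time $t$, in the network where they are inserted together with $\mathcal F$.

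This probability is at most the geometric mean of the $m$ individual probabilities. The enlarged list has $|\mathcal F|+m$ entries, so (5.66) bounds the integrand by

$$c\,e^{2|\mathcal F|+2m}\prod_{l=1}^m\exp\Bigl(-\frac{t-s_l}{mc\,g(v_l)v_l}\Bigr).$$

Integration over $s_l$ produces a factor of at most $mc\,g(v_l)v_l$. Integrating over the sizes and summing over the routes, we obtain

$$\mathbf E(N)_m\le e^{2|\mathcal F|}\bigl(c_6\,m\,G(y)\bigr)^m,\qquad m\ge1.\tag{5.67}$$

We may assume that $c_6\ge1$.

*Step* 3. Let $\theta=1/\bigl(2ec_6(1+G(y))\bigr)$. Since $m^m\le e^mm!$,

$$\mathbf E(1+\theta)^N=\sum_{m\ge0}\frac{\theta^m}{m!}\,\mathbf E(N)_m\le e^{2|\mathcal F|}\sum_{m\ge0}2^{-m}=2e^{2|\mathcal F|}.$$

As $\theta\le1$, we have $e^{\theta/2}\le1+\theta$. Jensen's inequality then gives

$$\mathbf Ee^{\theta N/4}\le\bigl(\mathbf E(1+\theta)^N\bigr)^{1/2}\le2e^{|\mathcal F|}.$$

This holds for all $\mathcal F$ and all $t\le H$. By (5.65), $g(y)\le4/\theta$. With $c_7=8ec_6$, this reads

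$$g(y)\le c_7+c_7\int_{(y,\infty)}g(v)\,\eta(dv),\qquad y\ge0.\tag{5.68}$$

*Step* 4. The interval in (5.68) is open at $y$, so iteration involves only strictly increasing tuples $v_1<\cdots<v_n$. By symmetry, the set of these tuples has $\eta^{\otimes n}$-measure at most $\mathbf I^n/n!$, whether or not $\eta$ has atoms. Therefore

$$g(y)\le c_7\sum_{l<n}\frac{(c_7\mathbf I)^l}{l!}+g(0)\frac{(c_7\mathbf I)^n}{n!}.$$

Letting $n\to\infty$ gives $g(y)\le c_7e^{c_7\mathbf I}$ for all $y\ge0$. This bound does not depend on $H$.

Assertions (i), (ii) and (iii) now follow from (5.65), (5.66) and the case $m=1$ of (5.67), respectively. □

5.4. *Steady state.* We use two standard facts about a regenerative process whose delay is almost surely finite and whose cycle length has a finite mean and a density ([1], Chapter VI). Its distribution converges in total variation, and the time averages of bounded functions converge almost surely to their means under the limit distribution.

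LEMMA 5.4. *Assume* (A), *and fix a finite, possibly empty, set of permanent flows present from time zero. From every initial state, $\mathcal Z$ reaches zero almost surely. It regenerates on entering zero, and its cycle length has a finite mean and a density.*

PROOF. Represent the permanent and initial flows by a list $\mathcal F$, and let $\theta\in(0,1)$. By Proposition 5.1(i) and (iii), there are $n$ and $y$ such that, for every $t$, the event

$$E_t=\{|Z(t)|\le n\text{ and every finite residual size at time }t\text{ is at most }y\}$$

has probability at least $1-\theta$.

Put $\tau=Bny$. If $E_t$ occurs and there is no arrival in $(t,t+\tau]$, then $\mathcal Z(t+\tau)=0$ by (2.3). The conditional probability of no such arrival is $p=e^{-|\nu|\tau}>0$.

With probability at least $1-\theta$, the events $E_{l\tau}$ occur for infinitely many integers $l$. On that event, the conditional Borel–Cantelli lemma shows that $\mathcal Z$ reaches zero almost surely. Since $\theta$ is arbitrary, zero is reached with probability one.

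A cycle consists of an exponential holding time at zero followed by an independent excursion, so its length has a density. If its mean were infinite, the fraction of time spent at zero would tend to zero. This contradicts the bound $\mathbf P(\mathcal Z(t+\tau)=0)\ge p(1-\theta)$, which holds for all $t$. □

PROOF OF THEOREM 3.1. Lemma 5.4 gives convergence in total variation from every initial state, and hence existence and uniqueness of the stationary distribution.

Take $\delta=\varepsilon_0/(2\mathbf I)$. Proposition 5.1(i), with $\mathcal F$ empty and $t\to\infty$, gives (3.1).

For (3.2), apply Proposition 5.1(ii) to a single flow of size $v$ inserted at time $r$, and let $r\to\infty$. The state it finds converges in total variation to the stationary distribution and is independent of later arrivals. This gives (3.2) after increasing $K$. □

**6. Tail asymptotics and dependence on the load.** This section proves the remaining two theorems.

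6.1. *Response time tails.*

PROOF OF THEOREM 3.2. Add a permanent flow on route $i$ to the stationary network at time zero. Let

$$S(x)=\int_0^x\frac{dr}{q_i(Z(r))}$$

be its cumulative service. By Lemma 5.4,

$$S(x)/x\to\gamma_i\qquad\text{almost surely}.\tag{6.1}$$

The constant $\gamma_i$ is positive because $1/q_i$ is.

At each regeneration time, all the work brought by the other flows has been completed. Apply the capacity constraint of a resource $j$ on route $i$ along these times, and use the strong law of large numbers. This gives $\gamma_i+(A\rho)_j\le C_j$, which is (3.3). If $\mathbf J=1$, the resource is always fully used, so equality holds.

A flow of size $v$ has the same effect on the network as the permanent flow until it departs. We may therefore construct all the $T_i(v)$ together so that

$$\{T_i(v)>x\}=\{S(x)<v\}.\tag{6.2}$$

Then (6.1) gives $T_i(v)/v\to1/\gamma_i$ almost surely in this construction. Averaging (6.2) over an independent size gives

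$$\mathbf P(T_i>x)=\mathbf E\,\bar\vartheta_i(S(x)).\tag{6.3}$$

Moreover, (6.2) and (3.2) imply that, for all $x,s>0$,

$$\mathbf P\bigl(x/S(x)>s\bigr)=\mathbf P\bigl(T_i(x/s)>x\bigr)\le Ke^{-s/K}.\tag{6.4}$$

Suppose now that $\bar\vartheta_i$ is intermediate regularly varying. By (6.1) and monotonicity of $\bar\vartheta_i$,

$$\frac{\bar\vartheta_i(S(x))}{\bar\vartheta_i(\gamma_ix)}\to1\qquad\text{almost surely}.$$

Intermediate regular variation also implies that $\bar\vartheta_i(x/2)\le2^b\bar\vartheta_i(x)$ for some $b<\infty$ and all $x>0$. Iterating this bound gives

$$\frac{\bar\vartheta_i(S(x))}{\bar\vartheta_i(\gamma_ix)}\le2^b\left(1\vee\frac{\gamma_ix}{S(x)}\right)^b.$$

By (6.4), the right side is uniformly integrable in $x$. Taking expectations and using (6.3) proves (3.4). □

6.2. *Bounds on the mean.*

PROOF OF THEOREM 3.3. We begin with (ii) and (iii). Take $\delta=\varepsilon/(2\mathbf I)$, and let $\mathcal F$ be empty or consist of one permanent flow inserted at time zero. For each $y<\infty$,

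$$0\le\mathbf EV(t)=\int_0^t\mathbf E(\dot V+\mathcal J)\,dr.\tag{6.5}$$

Since $N_y^{\mathcal F}$ is integer valued and bounded by $N_0^{\mathcal F}$, the Cauchy–Schwarz inequality gives

$$\mathbf E\,N_y^{\mathcal F}(r)^\alpha\le\bigl(\mathbf E\,N_0^{\mathcal F}(r)^{2\alpha}\bigr)^{1/2}\bigl(\mathbf E\,N_y^{\mathcal F}(r)\bigr)^{1/2}.$$

By Proposition 5.1(i) and (iii), this tends to zero as $y\to\infty$, uniformly in $r$.

Substitute (4.6) into (6.5), with $k\le N_y^{\mathcal F}+1$. Divide by $t$, let $t\to\infty$ using Lemma 5.4 and Fatou's lemma, and then let $y\to\infty$. In steady state, with or without the permanent flow, we obtain

$$\sum_i\mathbf Eq_i^\alpha\le\begin{cases}c'\bigl(\delta^{-1}\log(1/\delta)\bigr)^\alpha,&\alpha\ge1,\\[2pt]c'/\delta,&\alpha<1,\end{cases}$$

where $c'$ is a network constant. Since $Z_i\le q_i$, this gives the bounds on $|Z|$ in (ii) and (iii). With the permanent flow on route $i$, Jensen's inequality gives $1/\gamma_i\le\mathbf Eq_i$. This completes (ii).

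For (i), choose a resource $j$ with $C_j-(A\rho)_j=\varepsilon$, so that $(A\rho)_j>\varepsilon$. For $\theta>0$, put

$$\psi(x)=x-\frac{1-e^{-\theta x}}\theta,\qquad h(\theta)=\sum_iA_{ji}\nu_i\int\psi(v)\,\vartheta_i(dv).$$

The function $h$ is continuous, with limits $0$ at zero and $(A\rho)_j$ at infinity. Choose $\theta$ so that $h(\theta)=\varepsilon$.

Start the network empty, and let $W$ be the total residual size of the flows using resource $j$. Pathwise, $W$ is at least the workload of an $M/G/1$ queue of speed $C_j$ fed by the same flows. By the Pollaczek–Khinchine formula ([1], Chapter VIII), the stationary workload of that queue has Laplace transform $\varepsilon/(\varepsilon+h(\theta))=1/2$ at $\theta$. Hence, in steady state,

$$\mathbf E\Phi\ge\tfrac12,\qquad\text{where }\Phi=1-e^{-\theta W}.\tag{6.6}$$

Next let $x_l$ be the residual sizes of the flows using resource $j$, and consider the nonnegative process $\sum_l\psi(x_l)$. Arrivals increase it at mean rate $h(\theta)=\varepsilon$. Since $\psi'(x)=1-e^{-\theta x}$, inequality (2.3) shows that service decreases it at rate at least

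$$\frac1{B|Z|}\sum_l\bigl(1-e^{-\theta x_l}\bigr)\ge\frac\Phi{B|Z|},$$

where the ratios are zero if $|Z|=0$. The process starts at zero, so taking expectations and time averages gives $\mathbf E[\Phi/|Z|]\le B\varepsilon$ in steady state.

Combining this with (6.6) and the Cauchy–Schwarz inequality, we obtain

$$\tfrac14\le(\mathbf E\Phi)^2\le\mathbf E\bigl[\Phi/|Z|\bigr]\,\mathbf E\bigl[\Phi|Z|\bigr]\le B\varepsilon\,\mathbf E|Z|.$$

This proves (i). □

## REFERENCES

[1] ASMUSSEN, S. (2003). *Applied Probability and Queues*, 2nd ed. Springer, New York.

[2] AVRACHENKOV, K., AYESTA, U., BROWN, P. and NÚÑEZ-QUEIJA, R. (2005). Discriminatory processor sharing revisited. In *Proc. IEEE INFOCOM 2005*.

[3] BONALD, T. and MASSOULIÉ, L. (2001). Impact of fairness on Internet performance. In *Proc. ACM SIGMETRICS 2001* 82–91.

[4] BONALD, T., MASSOULIÉ, L., PROUTIÈRE, A. and VIRTAMO, J. (2006). A queueing analysis of max-min fairness, proportional fairness and balanced fairness. *Queueing Syst.* **53** 65–84.

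[5] BONALD, T. and PROUTIÈRE, A. (2003). Insensitive bandwidth sharing in data networks. *Queueing Syst.* **44** 69–100.

[6] BORST, S., NÚÑEZ-QUEIJA, R. and ZWART, B. (2006). Sojourn time asymptotics in processor-sharing queues. *Queueing Syst.* **53** 31–51.

[7] BORST, S., VAN OOTEGHEM, D. and ZWART, B. (2005). Tail asymptotics for discriminatory processor-sharing queues with heavy-tailed service requirements. *Performance Evaluation* **61** 281–298.

[8] BRAMSON, M. (2010). Network stability under max-min fair bandwidth sharing. *Ann. Appl. Probab.* **20** 1126–1176.

[9] DE VECIANA, G., LEE, T.-J. and KONSTANTOPOULOS, T. (2001). Stability and performance analysis of networks supporting elastic services. *IEEE/ACM Trans. Netw.* **9** 2–14.

[10] FU, Y. and WILLIAMS, R. J. (2020). Stability of a subcritical fluid model for fair bandwidth sharing with general file size distributions. *Stoch. Syst.* **10** 251–273.

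[11] GROMOLL, H. C. and WILLIAMS, R. J. (2009). Fluid limits for networks with bandwidth sharing and general document size distributions. *Ann. Appl. Probab.* **19** 243–280.

[12] GUILLEMIN, F., ROBERT, P. and ZWART, B. (2004). Tail asymptotics for processor-sharing queues. *Adv. in Appl. Probab.* **36** 525–543.

[13] HAJEK, B. (1982). Hitting-time and occupation-time bounds implied by drift analysis with applications. *Adv. in Appl. Probab.* **14** 502–525.

[14] JELENKOVIĆ, P. and MOMČILOVIĆ, P. (2003). Large deviation analysis of subexponential waiting times in a processor-sharing queue. *Math. Oper. Res.* **28** 587–608.

[15] JONCKHEERE, M. and LÓPEZ, S. (2014). Large deviations for the stationary measure of networks under proportional fair allocations. *Math. Oper. Res.* **39** 418–431.

[16] KANG, W. N., KELLY, F. P., LEE, N. H. and WILLIAMS, R. J. (2009). State space collapse and diffusion approximation for a network operating under a fair bandwidth sharing policy. *Ann. Appl. Probab.* **19** 1719–1780.

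[17] KELLY, F. P. and WILLIAMS, R. J. (2004). Fluid model for a network operating under a fair bandwidth-sharing policy. *Ann. Appl. Probab.* **14** 1055–1083.

[18] KLEINROCK, L. (1976). *Queueing Systems, Volume II: Computer Applications*. Wiley, New York.

[19] LAST, G. and PENROSE, M. (2018). *Lectures on the Poisson Process*. Cambridge Univ. Press.

[20] LEE, N. H. (2008). A sufficient condition for stochastic stability of an Internet congestion control model in terms of fluid model stability. Ph.D. thesis, Univ. California, San Diego.

[21] MASSOULIÉ, L. (2007). Structural properties of proportional fairness: Stability and insensitivity. *Ann. Appl. Probab.* **17** 809–839.

[22] MASSOULIÉ, L. and ROBERTS, J. (2000). Bandwidth sharing and admission control for elastic traffic. *Telecommunication Systems* **15** 185–201.

[23] MO, J. and WALRAND, J. (2000). Fair end-to-end window-based congestion control. *IEEE/ACM Trans. Netw.* **8** 556–567.

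[24] NÚÑEZ-QUEIJA, R. (2002). Queues with equally heavy sojourn time and service requirement distributions. *Ann. Oper. Res.* **113** 101–117.

[25] PAGANINI, F., TANG, A., FERRAGUT, A. and ANDREW, L. L. H. (2012). Network stability under alpha fair bandwidth allocation with general file size distribution. *IEEE Trans. Automat. Control* **57** 579–591.

[26] SHAH, D., TSITSIKLIS, J. N. and ZHONG, Y. (2014). Qualitative properties of $\alpha$-fair policies in bandwidth-sharing networks. *Ann. Appl. Probab.* **24** 76–113.

[27] VLASIOU, M., ZHANG, J. and ZWART, B. (2014). Insensitivity of proportional fairness in critically loaded bandwidth sharing networks. arXiv:1411.4841.

[28] WANG, W., MAGULURI, S. T., SRIKANT, R. and YING, L. (2022). Heavy-traffic insensitive bounds for weighted proportionally fair bandwidth sharing policies. *Math. Oper. Res.* **47** 2691–2720.

[29] ZWART, A. P. and BOXMA, O. J. (2000). Sojourn time asymptotics in the $M/G/1$ processor sharing queue. *Queueing Syst.* **35** 141–166.
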